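\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=33mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathsf K}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[$BMO$-type seminorms and total variation by duality]{A duality proof of the $\Gamma$-convergence of $BMO$-type seminorms to the total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
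We give a short, self-contained proof of a theorem of Arroyo-Rabasa, Bonicatto, and Del Nin: the $BMO$-type seminorms of Ambrosio, Bourgain, Brezis, and Figalli $\Gamma$-converge in $L^1_\loc$ to $\frac14$ times the total variation. The lower bound follows from one integration by parts and an average over translated grids. The upper bound is attained by an explicit mollification. Neither step uses the formula for the pointwise limit on smooth functions. The same average also yields compactness.
\end{abstract}

\maketitle

\section{Introduction}

The total variation of a function $f:\R^n\to\R$ can be detected, without taking derivatives, from its mean oscillations
\[
\Osc(f,P):=\fint_P|f-f_P|\dd x,\qquad f_P:=\fint_P f\dd x,
\]
over small cubes $P$. Sums of such oscillations define the space $B$ of Bourgain, Brezis, and Mironescu~\cite{BBM15}. Ambrosio, Bourgain, Brezis, and Figalli~\cite{ABBF} used an isotropic variant to characterize the perimeter, and for general functions they proposed the energies
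\[
\K_\e(f):=\sup_{\mathcal H_\e}\ \e^{n-1}\sum_{P\in\mathcal H_\e}\Osc(f,P),\qquad f\in L^1_\loc(\R^n).
\]
Here $\mathcal H_\e$ ranges over all families of disjoint open cubes of side $\e$, with no restriction on their number or orientation.

Fusco, Moscariello, and Sbordone~\cite{FMS} and De Philippis, Fusco, and Pratelli~\cite{DPFP} identified the pointwise limit of $\K_\e$ on $SBV$ functions (see also~\cite{PS}). In the absence of jumps their formula reads
\begin{equation}\label{eq:pointwise}
\lim_{\e\to0}\K_\e(f)=\frac14\int_{\R^n}|\nabla f|\dd x,\qquad f\in W^{1,1}_\loc(\R^n).
\end{equation}
Jumps are instead weighted by $\frac12$, and a Cantor part can destroy the limit altogether \cite[Ex.~6.3]{DPFP}. The $\Gamma$-limit is better behaved, as Arroyo-Rabasa, Bonicatto, and Del Nin~\cite{ABD} showed in answer to a question of~\cite{ABBF}. The purpose of this note is to give a simpler proof of their theorem.

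\begin{theorem}[$\Gamma$-limit]\label{thm:main}
Let $n\ge1$. As $\e\to0$, the functionals $\K_\e:L^1_\loc(\R^n)\to[0,\infty]$ $\Gamma$-converge in the $L^1_\loc(\R^n)$ topology, and
\[
\Gamma\text{-}\lim\K_\e(f)=\frac14|Df|(\R^n)\qquad\text{for every }f\in L^1_\loc(\R^n).
\]
\end{theorem}

As a by-product we recover the companion result of~\cite{ABD}, which plays no role in our proof of Theorem~\ref{thm:main}.

\begin{theorem}[Compactness]\label{thm:compactness}
Let $\e_j\to0$ and let $f_j\in L^1_\loc(\R^n)$ satisfy $\liminf_j\K_{\e_j}(f_j)<\infty$. Then, along a subsequence and for suitable constants $c_j$, the functions $f_j-c_j$ converge in $L^1_\loc(\R^n)$ to some $f\in L^{1^*}(\R^n)$ with $|Df|(\R^n)<\infty$. Here $1^*=\frac n{n-1}$, with $1^*=\infty$ if $n=1$.
\end{theorem}

\subsection*{Comments on the proof}
Let $Q$ be a unit cube centered at the origin, with an edge parallel to the unit vector $e$. The lower bound rests on the operator
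\begin{equation}\label{eq:T}
T_\e w(x):=\frac1\e\int_Q w(x+\e y)\sgn(y\cdot e)\dd y,
\end{equation}
which compares the two halves of the cube $x+\e Q$. On any function it is bounded by $\e^{-1}\Osc(w,x+\e Q)$, and on a smooth function it converges to $\frac14\partial_e$. It is also antisymmetric, so we can move it from $f_\e$ onto a test function and pass to the limit there. Test functions with disjoint supports may use different directions $e$, and this freedom recovers the full total variation.

For the upper bound we mollify at the scale $\sqrt\e$. The result is almost affine on $\e$-cubes, and an affine function oscillates most on a cube aligned with its gradient.

\subsection*{Concluding remarks}
The proof in~\cite{ABD} combines piecewise constant approximations, a compactness theorem and a blow-up argument, and it quotes \eqref{eq:pointwise} for the upper bound. The shortest proof we know of is Nguyen's convolution argument, reported in \cite[Addendum]{ABD} and written out by Lahti and Nguyen~\cite{LN} and by Guarino Lo Bianco and Schiattarella~\cite{GS}. These papers also treat general open sets and other variants, which we do not pursue. Dom\'inguez and Milman~\cite{DM} revisit the problem within an abstract extrapolation framework.

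The convolution argument is a reduction of both inequalities to \eqref{eq:pointwise}. The value of the constant and the construction of nearly optimal families of cubes are left to that formula. Here we need neither the reduction nor the formula, which becomes a corollary (Remark~\ref{rem:pointwise}). Our lower bound uses no regularization of $f_\e$, no Poincar\'e inequality, and no covering or differentiation theorem. Our upper bound needs no diagonal argument.

The individual devices have precedents. The comparison of two half-cubes comes from~\cite{ABD}. Moving a difference quotient onto a test function is how Bourgain, Brezis, and Mironescu~\cite{BBM01} bound convolution-type energies from below. Averaging over translated grids is a classical device, and it appears for a quadratic $BMO$-type energy in~\cite{ALMO}. Lemma~\ref{lem:scalar} is a form of the usual localization of the total variation. Finally, the inequality in Lemma~\ref{lem:linear} is known \cite[Lemma~3.1]{FMS}; we prove it by the passage to random vectors on $\mathbb S^2$ used for Khintchine inequalities by K\"onig and Kwapie\'n~\cite{KK} (see also~\cite{CKT}).

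\section{Notation and preliminaries}

We set $Q_0:=(-\frac12,\frac12)^n$. An \emph{$\e$-cube} is a set $x+\e RQ_0$ with $x\in\R^n$ and $R\in O(n)$. We fix a non-negative $\rho\in C_c^\infty(\frac12Q_0)$ with integral one and write $\rho_\delta:=\delta^{-n}\rho(\cdot/\delta)$. The letter $C$ denotes constants that depend only on $n$ and on this fixed kernel. Poincar\'e's inequality on an $\e$-cube $P$ is
\begin{equation}\label{eq:poincare}
\fint_P|u-u_P|\dd x\le C\e\fint_P|\nabla u|\dd x,\qquad u\in W^{1,1}(P)\ \text{ or }\ u\in W^{1,1}(P;\R^n).
\end{equation}

\subsection{\texorpdfstring{$BV$}{BV} functions}
For $f\in L^1_\loc(\R^n)$, the quantity $|Df|(\R^n)\in[0,\infty]$ is the supremum of $\int f\operatorname{div}\phi\dd x$ over $\phi\in C^1_c(\R^n;\R^n)$ with $|\phi|\le1$. It is finite exactly when the distributional gradient $Df$ is a finite vector measure. In that case it equals the total variation of this measure (see \cite[Sect.~3.1]{AFP}), namely
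\begin{equation}\label{eq:TV}
|Df|(\R^n)=\sup\Big\{\sum_{i=1}^m|Df(E_i)|:\ m\ge1,\ E_1,\dots,E_m\text{ disjoint Borel sets}\Big\}.
\end{equation}
We use this definition with test functions in place of sets.

\begin{lemma}\label{lem:scalar}
Let $f\in L^1_\loc(\R^n)$ and $M<\infty$. Suppose that
\[
\sum_{i=1}^m\Big|\int_{\R^n}f\,\nabla\varphi_i\dd x\Big|\le M
\]
whenever $\varphi_1,\dots,\varphi_m\in C_c^\infty(\R^n;[-1,1])$ have disjoint supports. Then $|Df|(\R^n)\le M$.
\end{lemma}

\begin{proof}
By the case $m=1$ and Riesz's theorem, $Df$ is a finite measure. By inner regularity, it suffices to consider compact sets $E_i$ in \eqref{eq:TV}. Take smooth cut-offs $\varphi_i^k:\R^n\to[0,1]$, equal to $1$ on $E_i$ and supported within distance $1/k$ of $E_i$. For large $k$ their supports are disjoint, and $-\int f\nabla\varphi_i^k\dd x=\int\varphi_i^k\dd Df\to Df(E_i)$ by dominated convergence. Hence $\sum_i|Df(E_i)|\le M$.
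\end{proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence and plan of the paper}
Theorem~\ref{thm:main} consists of two statements about an arbitrary $f\in L^1_\loc(\R^n)$:
\begin{enumerate}
\item[(i)] $\liminf_{\e\to0}\K_\e(f_\e)\ge\frac14|Df|(\R^n)$ for every family $f_\e\to f$ in $L^1_\loc$;
\item[(ii)] $\limsup_{\e\to0}\K_\e(f_\e)\le\frac14|Df|(\R^n)$ for some family $f_\e\to f$ in $L^1_\loc$.
\end{enumerate}
We prove (i) in Section~\ref{sec:lower} and (ii) in Section~\ref{sec:upper}. Theorem~\ref{thm:compactness} is proved in Section~\ref{sec:compactness}.

\section{The lower bound in any dimension: a duality proof}\label{sec:lower}

\begin{proposition}[$\Gamma$-liminf]\label{prop:lower}
If $f_\e\to f$ in $L^1_\loc(\R^n)$ as $\e\to0$, then
\[
\frac14|Df|(\R^n)\le\liminf_{\e\to0}\K_\e(f_\e).
\]
\end{proposition}

We first replace the supremum over families of cubes by an integral over their centers.

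\begin{lemma}[Averaging over grids]\label{lem:average}
For $i=1,\dots,m$, let $Q_i=R_iQ_0$ with $R_i\in O(n)$, and let $S_i\subset\R^n$ be closed sets with $\dist(S_i,S_j)>\sqrt n\,\e$ for $i\ne j$. Then
\[
\sum_{i=1}^m\frac1\e\int_{S_i}\Osc(w,x+\e Q_i)\dd x\le\K_\e(w)\qquad\text{for every }w\in L^1_\loc(\R^n).
\]
\end{lemma}

\begin{proof}
Fix $t\in Q_0$ and consider the cubes $x+\e Q_i$ with $1\le i\le m$ and $x\in S_i\cap\e R_i(t+\Z^n)$. They are disjoint: those with the same index lie in one grid, and those with different indices have centers more than $\sqrt n\,\e$ apart. Therefore
\[
\e^{n-1}\sum_{i=1}^m\ \sum_{x\in\e R_i(t+\Z^n)}\mathbf 1_{S_i}(x)\Osc(w,x+\e Q_i)\le\K_\e(w).
\]
Now integrate over $t\in Q_0$, using that $\int_{Q_0}\sum_{z\in\Z^n}G(\e R_i(t+z))\dd t=\e^{-n}\int_{\R^n}G\dd x$ for every Borel function $G\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
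\emph{Step 1. One test function.} Let $\varphi\in C_c^\infty(\R^n;[-1,1])$. Choose a unit vector $e$ with $\int f\,\partial_e\varphi\dd x=|\int f\,\nabla\varphi\dd x|$, and a cube $Q=RQ_0$ with an edge parallel to $e$. Then
\begin{equation}\label{eq:moments}
\int_Q\sgn(y\cdot e)\dd y=0,\qquad\int_Q y\,\sgn(y\cdot e)\dd y=e\int_{-1/2}^{1/2}|s|\dd s=\frac e4.
\end{equation}
Let $T_\e$ be as in \eqref{eq:T}. The first identity lets us subtract from $w$ its mean over $x+\e Q$, which gives
\[
|T_\e w(x)|\le\frac1\e\Osc(w,x+\e Q).
\]
By Taylor's formula and \eqref{eq:moments}, $T_\e\varphi\to\frac14\partial_e\varphi$ uniformly, with supports in a fixed compact set for $\e\le1$. Since $Q=-Q$ and $\sgn$ is odd, Fubini's theorem gives $\int w\,T_\e\varphi\dd x=-\int\varphi\,T_\e w\dd x$. These three facts, together with $f_\e\to f$ in $L^1_\loc$, yield
\begin{equation}\label{eq:one}
\begin{split}
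\frac14\Big|\int f\,\nabla\varphi\dd x\Big|
&=\lim_{\e\to0}\int f_\e\,T_\e\varphi\dd x
=-\lim_{\e\to0}\int\varphi\,T_\e f_\e\dd x\\
&\le\liminf_{\e\to0}\frac1\e\int_{\spt\varphi}\Osc(f_\e,x+\e Q)\dd x.
\end{split}
\end{equation}

\emph{Step 2. Conclusion.} Let $\varphi_1,\dots,\varphi_m\in C_c^\infty(\R^n;[-1,1])$ have disjoint supports $S_i$, and let $Q_i$ be the cube that Step~1 assigns to $\varphi_i$. The $S_i$ are compact, so Lemma~\ref{lem:average} applies for all small $\e$. Summing \eqref{eq:one} over $i$, we obtain
\[
\frac14\sum_{i=1}^m\Big|\int f\,\nabla\varphi_i\dd x\Big|\le\liminf_{\e\to0}\K_\e(f_\e).
\]
If the right-hand side is finite, Lemma~\ref{lem:scalar} concludes the proof. Otherwise the proposition is trivial.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-limsup inequality}\label{sec:upper}

The functions $f_\e:=f*\rho_{\sqrt\e}$ converge to $f$ in $L^1_\loc(\R^n)$. The next proposition therefore gives (ii) and completes the proof of Theorem~\ref{thm:main}.

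\begin{proposition}[$\Gamma$-limsup]\label{prop:upper}
For all $f\in L^1_\loc(\R^n)$ and $\e,\delta>0$,
\[
\K_\e(f*\rho_\delta)\le\Big(\frac14+C\,\frac\e\delta\Big)|Df|(\R^n).
\]
\end{proposition}

The constant comes from linear functions.

\begin{lemma}\label{lem:linear}
If $a\in\R^n$ and $\ell(x)=a\cdot x$, then $\Osc(\ell,P)\le\frac\e4|a|$ for every $\e$-cube $P$.
\end{lemma}

\begin{proof}
After a rigid motion and a dilation, the claim is $\int_{Q_0}|a\cdot y|\dd y\le\frac14|a|$. Let $\xi_1,\dots,\xi_n$ be independent random vectors, uniformly distributed on the sphere $\mathbb S^2\subset\R^3$, and set $V:=\sum_ka_k\xi_k$. By Archimedes' theorem, for every $\theta\in\mathbb S^2$ each $\theta\cdot\xi_k$ is uniformly distributed on $[-1,1]$. Hence
\[
\int_{Q_0}|a\cdot y|\dd y=\frac12\,\E|\theta\cdot V|.
\]
The same theorem gives $\fint_{\mathbb S^2}|\theta\cdot v|\dd\theta=\frac12|v|$ for $v\in\R^3$. Averaging over $\theta$ and using $\E[\xi_j\cdot\xi_k]=\delta_{jk}$, we conclude that
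\[
\int_{Q_0}|a\cdot y|\dd y=\frac14\,\E|V|\le\frac14\big(\E|V|^2\big)^{1/2}=\frac14|a|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We may assume $|Df|(\R^n)<\infty$. Let $g:=f*\rho_\delta$. Given an $\e$-cube $P$, set $a:=(\nabla g)_P$ and $\ell(x):=a\cdot x$. We apply Lemma~\ref{lem:linear}, and then \eqref{eq:poincare} first to $g-\ell$ and next to $\nabla g$:
\begin{align*}
\Osc(g,P)\le\Osc(\ell,P)+\Osc(g-\ell,P)
&\le\frac\e4|a|+C\e\fint_P|\nabla g-a|\dd x\\
&\le\frac\e4\fint_P|\nabla g|\dd x+C\e^2\fint_P|\nabla^2g|\dd x.
\end{align*}
Multiplying by $\e^{n-1}$ and summing over any disjoint family gives
\[
\K_\e(g)\le\frac14\|\nabla g\|_{L^1}+C\e\|\nabla^2g\|_{L^1}.
\]
Since $\nabla g=\rho_\delta*Df$, we have $\|\nabla g\|_{L^1}\le|Df|(\R^n)$ and $\|\nabla^2g\|_{L^1}\le C\delta^{-1}|Df|(\R^n)$, and the claim follows.
\end{proof}

\begin{remark}\label{rem:pointwise}
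Formula \eqref{eq:pointwise} now follows. Proposition~\ref{prop:lower} with $f_\e=f$ gives the lower bound, and settles the case $\nabla f\notin L^1$. If $\nabla f\in L^1$, then \eqref{eq:poincare} gives $\K_\e(f)\le\K_\e(f*\rho_\delta)+C\|\nabla f-\nabla f*\rho_\delta\|_{L^1}$. Apply Proposition~\ref{prop:upper}, then let $\e\to0$ and $\delta\to0$, in this order.
\end{remark}

\section{Compactness}\label{sec:compactness}

Theorem~\ref{thm:compactness} reduces to the usual compactness in $BV$ through the following consequence of Lemma~\ref{lem:average}.

\begin{lemma}\label{lem:approx}
Let $w\in L^1_\loc(\R^n)$ and $g:=w*\rho_\e$. Then
\[
\|w-g\|_{L^1(\R^n)}+\e\|\nabla g\|_{L^1(\R^n)}\le C\e\,\K_\e(w).
\]
\end{lemma}

\begin{proof}
Fix $z\in\R^n$ and set $P:=z+\e Q_0$ and $P':=z+\frac\e2Q_0$. For $x\in P'$ the kernel $\rho_\e(x-\cdot)$ is supported in $P$. Since $g-w_P=(w-w_P)*\rho_\e$, it follows that $|g-w_P|+\e|\nabla g|\le C\Osc(w,P)$ on $P'$. Moreover $\fint_{P'}|w-w_P|\dd x\le2^n\Osc(w,P)$. Hence
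\[
\fint_{z+\frac\e2Q_0}\big(|w-g|+\e|\nabla g|\big)\dd x\le C\Osc(w,z+\e Q_0).
\]
Integrate over $z\in\R^n$ and apply Lemma~\ref{lem:average} with $m=1$ and $S_1=\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compactness}]
Pass to a subsequence along which $\K_{\e_j}(f_j)$ is bounded, and let $g_j:=f_j*\rho_{\e_j}$. By Lemma~\ref{lem:approx}, $\|f_j-g_j\|_{L^1}\to0$ and $\|\nabla g_j\|_{L^1}$ is bounded. The Sobolev inequality \cite[Thm.~3.47]{AFP} provides constants $c_j$ with $\|g_j-c_j\|_{L^{1^*}}\le C\|\nabla g_j\|_{L^1}$. Thus $g_j-c_j$ is bounded in $W^{1,1}$ of every ball. By Rellich's theorem, a further subsequence converges in $L^1_\loc$ and almost everywhere to some $f$. Then $f_j-c_j\to f$ in $L^1_\loc$ as well, and the bounds on $\|g_j-c_j\|_{L^{1^*}}$ and $\|\nabla g_j\|_{L^1}$ give $f\in L^{1^*}(\R^n)$ and $|Df|(\R^n)<\infty$ by lower semicontinuity.
\end{proof}

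\end{document}
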